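\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}\def\R{\mathbb{R}}\def\PP{\mathcal{P}}
\def\x{\times}\def\eps{\varepsilon}\def\phi{\varphi}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Uniform ANRs as factors of cubohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uniform ANRs are known to be characterized by approximation properties, such as uniform $\eps$-homotopy domination by cubohedra. We replace the approximations by uniform homeomorphisms. Let $q_0$ be the set of $[0,1]$-valued sequences in $c_0$.

1) A separable complete metric space $X$ is a uniform ANR if and only if $X\x q_0$ is uniformly homeomorphic to the completion of a cubohedron. It is a uniform AR if and only if $X\x q_0$ is uniformly homeomorphic to $q_0$.

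2) Two separable complete uniform ANRs become uniformly homeomorphic after multiplication by $q_0$ if and only if they are uniformly homotopy equivalent. This also holds without separability, with a larger cube in place of $q_0$.

3) The space $q_0$ is characterized up to uniform homeomorphism by a general position property. As a consequence, the unit balls of $c_0$ and $C[0,1]$ are uniformly homeomorphic.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The classical theory of retracts has two layers. The older one recognizes ANRs by approximation properties. The newer one recognizes them as direct factors of infinite-dimensional manifolds. Thus, by theorems of Edwards and Chapman, a compactum is an ANR if and only if its product with the Hilbert cube is homeomorphic to the product of a compact polyhedron with the Hilbert cube \cite{Ch}. By a theorem of Toru\'nczyk, a Polish space is an AR if and only if its product with $l_2$ is homeomorphic to $l_2$ \cite{T1}.

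For metrizable uniform spaces the first layer was built by Melikhov \cite{M1}, following Isbell \cite{Is}. He proved that uniform adjunction spaces are metrizable and obtained several characterizations of uniform ANRs. In particular, uniform ANRs are the uniformly locally contractible spaces with the Hahn approximation property. Separable ones are the spaces that are uniformly $\eps$-homotopy dominated, for each $\eps>0$, by a \emph{cubohedron}, that is, a subcomplex of the standard cubulation of the space $c_{00}\subset c_0$ of finite sequences. In a sequel he showed that for a separable uniform ANR $X$, the product $X\x\R$ is uniformly homotopy equivalent to a uniform polyhedron \cite[Theorem 8.10]{M2}.

Our aim is to add the second layer. Neither of the two classical models is suitable for this.

\begin{itemize}
\item The Hilbert cube is compact, so it cannot absorb a non-compact uniform AR.
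\item Hilbert space and its ball fail as well, since the uniform AR
\[q_0=\{x\in c_0\mid 0\le x_i\le1\text{ for all }i\}\]
does not uniformly embed in them (see \cite[8.17 and 9.21]{BL}).
\end{itemize}
It turns out that $q_0$ itself is the right model. We call a separable complete metrizable uniform space a \emph{Polish uniform space}.

\subsection{Factor theorems (\S\S\ref{factors}, \ref{triangulation})}
The main result (Theorems \ref{main} and \ref{factor}) says that a nonempty Polish uniform space $X$ is
\begin{itemize}
\item \emph{a uniform ANR if and only if $X\x q_0$ is uniformly homeomorphic to the completion of a cubohedron;}
\item \emph{a uniform AR if and only if $X\x q_0$ is uniformly homeomorphic to $q_0$.}
\end{itemize}
So the approximate dominations of \cite{M1} can be replaced by a single uniform homeomorphism. On the way we show that $X$ itself is uniformly homotopy equivalent to a cubohedron whenever it is a uniform ANR (Theorem \ref{type}). Thus the factor $\R$ in the theorem of \cite{M2} is unnecessary.

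\subsection{Classification and recognition (\S\S\ref{homeomorphisms}, \ref{factors})}
Every uniform homotopy equivalence of Polish uniform ANRs, multiplied by $\id_{q_0}$, is uniformly homotopic to a uniform homeomorphism (Theorem \ref{classification}). A Polish uniform AR is uniformly homeomorphic to $q_0$ if and only if maps of Polish uniform spaces into it can be approximated by Z-embeddings (Theorem \ref{recognition}). These statements, and the one about ARs above, are also proved for inseparable complete spaces, with a larger cube in place of $q_0$.

The topological prototypes are Henderson's classification of $l_2$-manifolds \cite{He}, Ferry's $\alpha$-approximation theorem \cite{Fe} and Toru\'nczyk's characterization theorems \cite{T2}, \cite{T3}. For non-compact spaces those results give no uniform continuity, and we do not use them.

\subsection{Unit balls (\S\ref{factors})}
For every infinite metrizable compactum $K$, the unit ball of $C(K)$ is uniformly homeomorphic to that of $c_0$ (Corollary \ref{balls}). In contrast, the whole spaces $c_0$ and $C[0,1]$ are not uniformly homeomorphic \cite{JLS}. The closest earlier result known to us is that the Lipschitz-free spaces over $C(K)$ and $c_0$ are isomorphic \cite{DF}.

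\subsection{The method and its sources}
The key step is Lemma \ref{collar}. A suitable logarithm of the distance to a Z-set behaves like the height in an attached collar. It follows that a space with enough Z-embeddings maps by fine equivalences onto anything obtained from it by expansions and collapses.

The remaining ideas are classical. Changing an attaching map by an expansion and a collapse comes from simple homotopy theory (see \cite{Co}). The Eilenberg swindle is used to dispose of torsion and of the finiteness obstruction, the latter together with Mather's mapping torus trick \cite{Ma}. The final limit argument is of the kind used by Mioduszewski \cite{Mi}. Mapping cylinders are also central in the work of West \cite{We} and in the short proofs of Toru\'nczyk's theorems in \cite{DLM}. All our cylinders and wedges rest on the adjunction theorems of \cite{M1}.

\section{Review of uniform ANRs}

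\subsection{Conventions}
A \emph{space} is a nonempty metrizable uniform space, endowed with some bounded metric $d$. A \emph{map} is a uniformly continuous map. Homotopies, retractions, embeddings, homeomorphisms, neighborhoods, ANRs and ARs are always the uniform ones, although we repeat the adjective in the main statements. Thus an ANR is a space that is a retract of a neighborhood in every space containing it as a closed subspace.

Points are \emph{$\delta$-close} if their distance is at most $\delta$, and maps are compared in the sup metric. We write $I=[0,1]$, and $\N=\{1,2,\dots\}$ is uniformly discrete. For an infinite set $\Gamma$, let $q_\Gamma$ be the set of all functions $\Gamma\to I$ with the sup metric.

\subsection{Quoted results}
The following facts are contained in \cite[Chapters I--III]{M1}, or are immediate from the extension property of ANRs proved there.

\begin{enumerate}
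\item[(F1)] Every separable space embeds in $q_0$ (Aharoni's theorem), and every space of density at most $|\Gamma|$ embeds in $q_\Gamma$. The spaces $q_0$ and $q_\Gamma$ are ARs, and so are the unit balls of $c_0$ and of $C(K)$, where $K$ is a metrizable compactum. A map from a subspace of a space $V$ to a closed ball of $l_\infty(\Gamma)$ extends over $V$.

\item[(F2)] Let $A$ be closed in $X$ and let $f\colon A\to Y$ be a map. Then $X\cup_fY$ with the quotient uniformity is metrizable and contains $Y$ as a closed subspace. It is complete if $X$ and $Y$ are, and it is an ANR if $X$, $A$ and $Y$ are. Quotient maps are closed under composition and under products with identity maps. If $A\subset X$ and $B\subset Y$ are closed, then the subspace $X\x B\cup A\x Y$ of $X\x Y$ is the result of gluing $X\x B$ to $A\x Y$ along $A\x B$.

\item[(F3)] ANRs are closed under finite products and neighborhood retracts, and ARs under countable products. An ANR is an AR if and only if it is contractible. If a closed embedding of ANRs is a homotopy equivalence, then its image is a strong deformation retract.

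\item[(F4)] Cubohedra are ANRs. The completion $\bar X$ of an ANR $X$ is an ANR, and the inclusion $X\subset\bar X$ is a homotopy equivalence.
\end{enumerate}
By (F2), maps and homotopies on adjunction spaces can be defined piecewise.

\begin{lemma}\label{near}
Let $W$ be a complete ANR.

(a) There is a map $(x,y,t)\mapsto\lambda_t(x,y)\in W$, defined for $t\in I$ and $x,y\in W$ within some fixed distance of each other, such that $\lambda_0(x,y)=x$, $\lambda_1(x,y)=y$ and $\lambda_t(x,x)=x$.

(b) For each $\eps>0$ there is an $\eta>0$ with the following property. If $u\colon V\to W$ is a map and $A\subset V$, then every map $\phi\colon A\to W$ that is $\eta$-close to $u|_A$ extends to a map that is $\eps$-close to $u$.
\end{lemma}

By uniform continuity, the paths $\lambda_t(x,y)$ are uniformly small when $d(x,y)$ is small. In particular, sufficiently close maps into $W$ are homotopic.

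\begin{proof}
Embed $W$ in some $q_\Gamma\subset l_\infty(\Gamma)$, and let $r$ retract a neighborhood of $W$ in $l_\infty(\Gamma)$ onto $W$. For (a), put $\lambda_t(x,y)=r((1-t)x+ty)$. For (b), extend $\phi-u|_A$ by (F1) to a map $w$ of $V$ into a small ball, and take $r(u+w)$.
\end{proof}

\subsection{$\delta$-equivalences}
A map $u\colon V\to W$ is a \emph{$\delta$-equivalence} if there are a map $g\colon W\to V$ and a homotopy $h_t\colon V\to V$ such that
\[h_0=\id,\qquad h_1=gu,\qquad d(ug,\id_W)\le\delta,\qquad d(uh_t,u)\le\delta\ \text{ for all }t.\]
We call $g$ an \emph{inverse} of $u$. A map is \emph{fine} if it is a $\delta$-equivalence for every $\delta>0$.

\begin{lemma}\label{equivalences}
(a) Let $u\colon V\to W$ be an $\eta$-equivalence, and let $u'\colon W\to W'$ be a $\delta$-equivalence that sends $\eta$-close points to $\delta$-close points. Then $u'u$ is a $2\delta$-equivalence. In particular, a composition of fine maps is fine.

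(b) If $W$ is a complete ANR, then for each $\delta>0$ there is an $\eta>0$ such that every map that is $\eta$-close to an $\eta$-equivalence into $W$ is a $\delta$-equivalence.
\end{lemma}

\begin{proof}[Proof. (a)]
Let $g,h_t$ and $g',h'_t$ be the given data. Use the inverse $gg'$, and the homotopy $h_t$ followed by $gh'_tu$. The estimates hold since $u'h_t'$ and $u'ug$ are $\delta$-close to $u'$, and $u'uh_t$ is $\delta$-close to $u'u$.
\end{proof}

\begin{proof}[(b)]
Let $u'$ be $\eta$-close to the $\eta$-equivalence $u$. Keep the inverse $g$, and follow $h_t$ by $g\lambda_t(u,u')$. Then $u'g$ is $2\eta$-close to $\id_W$, and $u'h_t$ is $3\eta$-close to $u'$. Also $u'g\lambda_t(u,u')$ is $2\eta$-close to $\lambda_t(u,u')$, which is close to $u'$ if $\eta$ is small.
\end{proof}

\section{Z-sets and mapping cylinders}

\subsection{Approximate collars}
A closed subset $A\subset X$ is a \emph{strong Z-set} if there is a homotopy $\psi_s\colon X\to X$ with $\psi_0=\id$ such that $\psi(X\x[t,1])$ is at a positive distance from $A$ for each $t>0$. A \emph{Z-embedding} is an embedding onto a strong Z-set.

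\begin{lemma}\label{collar}
Let $X$ be a complete ANR, and let $A\subset X$ be a strong Z-set that is an ANR. Endow $M=X\x\{0\}\cup A\x I$ with the max metric. Then for each $\delta>0$ there is a $\delta$-equivalence $u\colon X\to M$ whose first coordinate is $\delta$-close to $\id_X$.
\end{lemma}

\begin{proof}
Put $\eps=\delta/4$ and fix an integer $n\ge3/\delta$. Write $D(x)=d(x,A)$. Let $r$ retract a neighborhood of $A$ onto $A$, and let $R_t(x)=\lambda_t(x,r(x))$. Then $d(R_tx,x)\to0$ uniformly as $D(x)\to0$. Choose $\gamma_0\in(0,\eps]$ so that $R_t$ is defined on $\{D\le\gamma_0\}$ and moves the points of this set by at most $\eps$.

Next choose positive numbers $s_0,\gamma_1,s_1,\gamma_2,\dots$, in this order, so that $s_{k+1}<s_k\le1$, $\gamma_{k+1}\le\gamma_k/2$, and for all $x$ and $t$
\begin{enumerate}
\item[(i)] $d(\psi_sx,x)\le\gamma_k/2$ if $s\le s_k$;
\item[(ii)] $D(\psi_sx)\ge\gamma_{k+1}$ if $s\ge s_k$;
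\item[(iii)] $d(R_tx,x)\le\gamma_k/2$ if $D(x)\le\gamma_{k+1}$.
\end{enumerate}

Let $\ell\colon X\to[0,n+1]$ be the function of $D$ that equals $k$ at $D=\gamma_k$ for $0\le k\le n+1$, is linear in between, and is constant for $D\ge\gamma_0$ and for $D\le\gamma_{n+1}$. Put $m=\max(\ell-1,0)$. Let $P_t(x)=R_{t\min(\ell(x),1)}(x)$, understood as $x$ where $\ell(x)=0$. Let $\tau\colon[0,n]\to I$ interpolate the values $\tau(k)=s_k$ linearly. Define maps $u\colon X\to M$ and $g\colon M\to X$ by
\[u(x)=\big(P_1(x),\,m(x)/n\big),\qquad g(x,h)=\psi_{\tau(nh)}(x).\]
The values of $u$ lie in $M$, since $m(x)>0$ implies $P_1(x)=r(x)$. The first coordinate of $u$ is $\eps$-close to the identity.

Let $(x,h)\in M$, $y=g(x,h)$ and $k=\lfloor nh\rfloor$. Then $s_{k+1}\le\tau(nh)\le s_k$, so $\ell(y)\le k+2$ by (ii). If $k\ge1$, then $x\in A$, so $\ell(y)\ge k$ by (i). Hence $|m(y)-nh|\le2$ in all cases. Also $d(P_1y,x)\le2\eps$. Thus $ug$ is $\delta$-close to $\id_M$.

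Join $\id_X$ to $gu$ by the homotopy $\psi_{t\tau(m(x))}(x)$, followed by $\psi_{\tau(m(x))}(P_tx)$. Let $y$ be a point on the track of $x$, and let $k=\lfloor\ell(x)\rfloor$. We claim that
\[k-2\le\ell(y)\le k+2.\]
For the lower bound we may assume $k\ge2$. Then $D(x)\le\gamma_k$ and $\tau(m(x))\le s_{k-1}$. By (i) and (iii), $D(y)\le\gamma_k+\gamma_{k-1}\le\gamma_{k-2}$, as required.

For the upper bound we may assume $k\le n$. Then $D(x)>\gamma_{k+1}$ and $\tau(m(x))\ge s_k$. So either $y=\psi_s(x)$ with $s\le s_{k+1}$, or $y=\psi_s(x')$ for some $x'$ and some $s\ge s_{k+1}$. In the first case $D(y)\ge\gamma_{k+1}/2\ge\gamma_{k+2}$ by (i). In the second case $D(y)\ge\gamma_{k+2}$ by (ii). This proves the claim.

Hence the second coordinates of $u(y)$ and $u(x)$ differ by at most $3/n\le\delta$. Since $d(y,x)\le2\eps$, their first coordinates are $4\eps$-close.
\end{proof}

\subsection{Universal spaces}
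Fix a cube $q$, which is either $q_0$ or $q_\Gamma$. We call a space \emph{admissible} if it is complete and embeds in $q$. For $q=q_0$ these are just the Polish uniform spaces. In both cases $\N$ and $I$ are admissible, and so are finite products of admissible spaces.

An admissible space $X$ is \emph{universal} if every map from an admissible space to $X$ is $\eps$-close to a Z-embedding, for each $\eps>0$.

\subsection{Invertible maps}
A map $\pi\colon W\to X$ is \emph{$\eps$-invertible} if for each $\delta>0$ there is a $\delta$-equivalence $u\colon X\to W$ such that $\pi u$ is homotopic to $\id_X$ and $(\eps+\delta)$-close to it. This does not depend on the metric of $W$. Clearly $\id_X$ is $0$-invertible.

Let $\phi\colon Z\to W$ be a map, and let $Z_0\subset Z$ be closed, possibly empty. The \emph{reduced mapping cylinder} $M(\phi,Z_0)$ is obtained by attaching $Z\x I$ to $W$ along $Z\x\{0\}\cup Z_0\x I$ via $(z,t)\mapsto\phi(z)$. We write $M(\phi)$ when $Z_0=\varnothing$. The \emph{collapse} $c\colon M(\phi,Z_0)\to W$, $c[z,t]=\phi(z)$, is a fine map and a deformation retraction, as one sees by sliding down the cylinder. If $W$ and $Z$ are complete ANRs and $Z_0$ is an ANR or empty, then $M(\phi,Z_0)$ is a complete ANR by (F2).

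\begin{lemma}\label{cylinder}
Let $\pi\colon W\to X$ be $\eps$-invertible.

(a) Let $p\colon W\to W'$ be fine, and let $\pi'\colon W'\to X$ be a map such that $\pi'p$ is homotopic and $\eps'$-close to $\pi$. Then $\pi'$ is $(\eps+\eps')$-invertible.

(b) Let $X$ be a universal ANR, $W$ a complete ANR and $Z$ an admissible ANR. Then $\pi c\colon M(\phi,Z_0)\to X$ is $\eps$-invertible for every $\phi\colon Z\to W$ and every closed $Z_0\subset Z$.
\end{lemma}

\begin{proof}[Proof. (a)]
Replace $u$ by $pu$ and apply Lemma \ref{equivalences}(a).
\end{proof}

\begin{proof}[(b)]
First let $Z_0=\varnothing$. Fix a metric on $M(\phi)$ and restrict it to $W$. Given $\delta>0$, choose a positive $\eta<\min(\delta,1)$ so that $[z,t]$ and $[z,t']$ are $\delta$-close whenever $|t-t'|\le\eta$.

We claim that there are an $\eta$-equivalence $u\colon X\to W$ and a Z-embedding $j\colon Z\to X$ such that $uj=\phi$, and $\pi u$ is homotopic and $(\eps+\delta)$-close to $\id_X$. Indeed, take a $\theta$-equivalence $u_0$, with inverse $g_0$, as in the definition of $\eps$-invertibility. Choose a Z-embedding $j$ so close to $g_0\phi$ that $u_0j$ is $2\theta$-close to $\phi$. By Lemma \ref{near}(b), $\phi j^{-1}$ extends to a map $u\colon X\to W$ with $d(u,u_0)\to0$ as $\theta\to0$. For small $\theta$ the claim follows from Lemmas \ref{equivalences}(b) and \ref{near}(a).

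Extend $u$ by the identity of $Z\x I$ to a map $U\colon M(j)\to M(\phi)$. Let $g$ and $h_s$ be an inverse and a homotopy for $u$. Extend $h_s$ to a homotopy $H_s$ of $M(j)$ by
\[H_s[z,t]=\begin{cases}
h_{s-t/\eta}(j(z)),&t\le s\eta,\\[2pt]
\big[z,\frac{t-s\eta}{1-s\eta}\big],&t\ge s\eta.
\end{cases}\]
Then $H_0=\id$ and $H_1=GU$, where $G\colon M(\phi)\to M(j)$ equals $g$ on $W$ and is given on $Z\x I$ by the formula for $H_1$.

If $t\le s\eta$, then $UH_s[z,t]$ is $\eta$-close to $\phi(z)=[z,0]$, which is $\delta$-close to $[z,t]$. If $t\ge s\eta$, then $H_s$ changes $t$ by at most $\eta$. Hence $d(UH_s,U)\le2\delta$. Taking $s=1$ and using $d(ug,\id_W)\le\eta$, we also get $d(UG,\id)\le2\delta$. Thus $U$ is a $2\delta$-equivalence.

By (F2), $M(j)$ is the space $M$ of Lemma \ref{collar} for $A=j(Z)$. So for any $\theta'>0$ there is a $\theta'$-equivalence $v\colon X\to M(j)$ with $d(c_jv,\id_X)\le\theta'$, where $c_j$ is the collapse of $M(j)$. If $\theta'$ is small, then $Uv$ is a $4\delta$-equivalence, and $\pi cUv=\pi uc_jv$ is homotopic and $(\eps+2\delta)$-close to $\id_X$. Since $\delta$ is arbitrary, $\pi c$ is $\eps$-invertible.

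Now let $Z_0\ne\varnothing$. The quotient map $\kappa\colon M(\phi)\to M(\phi,Z_0)$ commutes with the collapses, so by (a) it suffices to show that $\kappa$ is fine. Put $\mu(z)=\min(1,d(z,Z_0)/\eta)$. Use the inverse $[z,t]\mapsto[z,\mu(z)t]$ and the homotopy $[z,t]\mapsto[z,(1-s+s\mu(z))t]$, both extended by the identity of $W$. They change only the coordinate $t$, and only when $d(z,Z_0)<\eta$. For such $z$ the image of $\{z\}\x I$ in $M(\phi,Z_0)$ has diameter tending to $0$ with $\eta$, uniformly in $z$.
\end{proof}

\section{Homeomorphisms of universal ANRs}\label{homeomorphisms}

\subsection{The swindle}

\begin{proposition}\label{swindle}
Let $X$ be a universal ANR, and let $D_t$ be a strong deformation retraction of $X$ onto a subspace $Y$ that moves each point by at most $\eps$. Then the inclusion $Y\subset X$ is $4\eps$-invertible.
\end{proposition}

The idea is to attach to $X$ infinitely many mapping cylinders of the retraction, and then to slide the free end of each cylinder onto the previous copy of $X$. After that, everything collapses onto $Y$.

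\begin{proof}
Let $\rho=D_1$. Let $V$ consist of copies $X_0,X_1,\dots$ of $X$ glued along $Y$. That is, $V$ is obtained by attaching $(\{0\}\cup\N)\x X$ to $Y$ via the projection $(\{0\}\cup\N)\x Y\to Y$. Put $Z=\N\x X$ and $Z_0=\N\x Y$. Define a map $b\colon Z\to Y\subset V$ and a homotopy $a_t\colon Z\to V$ by
\[b(i,x)=\rho(x),\qquad
a_t(i,x)=\begin{cases}
D_{2t}(x)\in X_i,&t\le\frac12,\\
D_{2-2t}(x)\in X_{i-1},&t\ge\frac12.
\end{cases}\]
On $Z_0$ all these maps equal the projection onto $Y$.

Let $\Delta$ be a triangle with vertices $v_0,v_1,v$. Form $T$ by attaching $Z\x\Delta$ to $V$ along $Z\x[v_0,v_1]$ via $a_t$, along $Z\x\{v\}$ via $b$, and along $Z_0\x\Delta$ via the projection onto $Y$. For $k=0,1$ form $W_k$ in the same way, using only $Z\x[v,v_k]$, whose end $Z\x\{v_k\}$ is attached via $a_k$. Let $\Lambda_k$ be the union of the two sides of $\Delta$ that meet at $v_k$, and let $\phi_k\colon Z\x\Lambda_k\to W_k$ be the natural map. We have three identifications of quotient spaces.

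\begin{enumerate}
\item $W_0=M(b\colon Z\to X_0,\,Z_0)$. Indeed, $a_0$ identifies $V$ with the union of $X_0$ and $Z$ along $Z_0$.
\item $W_1=M(b\colon Z\to Y,\,Z_0)$. Indeed, $a_1$ identifies $V$ with the union of $Y$ and $Z$ along $Z_0$.
\item $T=M(\phi_k,\,Z\x\partial\Lambda_k\cup Z_0\x\Lambda_k)$ for both values of $k$. Indeed, $\Delta$ is obtained from $\Lambda_k\x I$ by shrinking each of the two segments of $\partial\Lambda_k\x I$ to a point.
\end{enumerate}

Denote the collapses by $p_0\colon W_0\to X_0=X$, $p_1\colon W_1\to Y$ and $c_k\colon T\to W_k$. The spaces $Z$ and $Z\x\Lambda_0$ are admissible ANRs, and $W_0$ is a complete ANR. Applying Lemma \ref{cylinder}(b) twice, starting from $\id_X$, we see that $\pi=p_0c_0$ is $0$-invertible. On the other hand, $p=p_1c_1\colon T\to Y$ is fine.

Let us compare $\pi$ and $p$ as maps into $X$. They agree on $Y$, which is a deformation retract of $T$, so they are homotopic. Every point of $T$ lies in the image of some $\{(i,x)\}\x\Delta$. The collapse $c_k$ sends this image into that of $\{(i,x)\}\x\Lambda_k$. Then $p_k$ sends it into the set $\{D_t(x),\,\rho D_t(x)\mid t\in I\}$, all of whose points are $2\eps$-close to $x$. Hence $d(\pi,p)\le4\eps$, and Lemma \ref{cylinder}(a) completes the proof.
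\end{proof}

\subsection{Inverting equivalences}

\begin{proposition}\label{invert}
Let $X$ be a universal ANR, and let $g\colon Y\to X$ be a map from an admissible ANR.

(a) If $g$ is a homotopy equivalence, then it is $\eps$-invertible for some $\eps$.

(b) For each $\eps>0$ there is an $\eta>0$, depending only on $X$ and $\eps$, such that $g$ is $\eps$-invertible whenever it is an $\eta$-equivalence.
\end{proposition}

\begin{proof}
The map $g$ is arbitrarily close to a closed embedding. By Lemmas \ref{equivalences}(b) and \ref{cylinder}(a), with $p=\id$, we may assume that $g$ is the inclusion of a closed subspace. Then (a) follows from (F3) and Proposition \ref{swindle}.

In (b) we are given a map $f\colon X\to Y$ and a homotopy $h_t\colon Y\to Y$ from $\id_Y$ to $f|_Y$, all of which move points by at most $\eta$ in the metric of $X$. Let $r$ retract a neighborhood of $Y$ in $X$ onto $Y$. Choose $\gamma>0$ so that if $d(x,Y)\le\gamma$, then the path $\lambda_t(r(x),x)$ in $X$ is defined and stays $\eta$-close to $x$. For such $x$ put
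\[\Phi_t(x)=\begin{cases}
h_{2t}(r(x)),&t\le\frac12,\\
f\big(\lambda_{2t-1}(r(x),x)\big),&t\ge\frac12.
\end{cases}\]
Let $\rho(x)=\Phi_{d(x,Y)/\gamma}(x)$ if $d(x,Y)\le\gamma$, and $\rho(x)=f(x)$ otherwise. Then $\rho$ is a retraction of $X$ onto $Y$ that is $2\eta$-close to the identity. If $\eta$ is small in terms of $X$ and $\eps$, then $D_t(x)=\lambda_t(x,\rho(x))$ is a strong deformation retraction that moves points by at most $\eps/4$. Now apply Proposition \ref{swindle}.
\end{proof}

\subsection{Back and forth}

\begin{theorem}\label{approximation}
Let $X$ and $Y$ be universal uniform ANRs.

(a) For each $\eps>0$ there is an $\eta>0$, depending only on $X$ and $\eps$, such that every $\eta$-equivalence $Y\to X$ is $\eps$-close to a uniform homeomorphism.

(b) Every uniform homotopy equivalence $Y\to X$ is uniformly homotopic to a uniform homeomorphism.
\end{theorem}

\begin{proof}[Proof. (a)]
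Let $\eta_X(\eps)$ be the number given by Proposition \ref{invert}(b) for $X$ and $\eps/2$, and define $\eta_Y$ likewise. Put $\eps_1=\eps/4$, and let $g_1\colon Y\to X$ be an $\eta_X(\eps_1)$-equivalence. Given an $\eta_X(\eps_n)$-equivalence $g_n\colon Y\to X$, choose in turn
\begin{itemize}
\item a positive $\delta_n\le2^{-n}$ such that $g_n$ sends $\delta_n$-close points to $\eps_n$-close points;
\item an $\eta_Y(\delta_n)$-equivalence $f_n\colon X\to Y$ with $d(g_nf_n,\id_X)\le\eps_n$;
\item a positive $\eps_{n+1}\le\eps_n/2$ such that $f_n$ sends $\eps_{n+1}$-close points to $\delta_n$-close points;
\item an $\eta_X(\eps_{n+1})$-equivalence $g_{n+1}\colon Y\to X$ with $d(f_ng_{n+1},\id_Y)\le\delta_n$.
\end{itemize}
Both $g_n$ and $g_{n+1}$ are $\eps_n$-close to $g_nf_ng_{n+1}$. Both $f_n$ and $f_{n+1}$ are $\delta_n$-close to $f_ng_{n+1}f_{n+1}$. Since $X$ and $Y$ are complete, the sequences $g_n$ and $f_n$ converge uniformly to uniformly continuous maps $g$ and $f$. Moreover, $d(g,g_1)\le2\sum\eps_n\le\eps$. Finally, $gf=\lim g_nf_n=\id_X$ and $fg=\lim f_ng_{n+1}=\id_Y$.
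\end{proof}

\begin{proof}[(b)]
Let $g$ be the given map. By Proposition \ref{invert}(a), for each $\delta>0$ there is a $\delta$-equivalence $f\colon X\to Y$ with $gf$ homotopic to $\id_X$. If $\delta$ is small, then by (a) and Lemma \ref{near}(a), $f$ is homotopic to a homeomorphism $H$. Then $g$ is homotopic to $H^{-1}$.
\end{proof}

\section{Factor theorems}\label{factors}

\subsection{Examples of universal spaces}
Let $Q=q_0$ if $q=q_0$. If $q=q_\Gamma$, let $Q$ be the product of countably many copies of $q_\Gamma$. In both cases $Q$ is an admissible AR; in the second case it embeds in $q_{\Gamma\x\N}$ by $(w_n)\mapsto(w_n/n)$.

\begin{lemma}\label{universal}
(a) If $q=q_0$, then $q_0$ and the unit ball of $c_0$ are universal.

(b) If $q=q_\Gamma$, then $Q$ is universal.

(c) The product of an admissible space and a universal space is universal.
\end{lemma}

\begin{proof}[Proof. (a)]
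Let $B$ be either of the two spaces. Split the coordinates into infinitely many infinite blocks. Thus $x\in B$ is written as $(x_1,x_2,\dots)$, where $x_i\in c_0$ and $\|x_i\|\to0$. For $t\in I$, let $S_t$ replace every real coordinate $a$ by $\operatorname{sign}(a)\max(|a|-t,0)$. Put
\[w_1(t,x)=t,\qquad w_i(t,x)=\min\Big(t,\ \sup_{k\ge i-1}\|x_k\|\Big)\quad\text{for }i\ge2.\]
For $y\in q_0$ define $J_t(x,y)$ blockwise by
\[J_t(x,y)_i=S_t(x_i)+w_i(t,x)\,y.\]
Then $J\colon I\x B\x q_0\to B$ is Lipschitz, and $\|J_t(x,y)-x\|\le2t$. For $t>0$ let $m_t(x)$ be the least $m$ such that $\|x_i\|\le t$ for all $i\ge m$. Observe that
\begin{equation}\label{tail}
J_t(x,y)_i=w_i(t,x)\,y\ \text{ for }i\ge m_t(x),\qquad J_t(x,y)_{m_t(x)}=ty.
\end{equation}

Let $\phi\colon Z\to B$ be a map from a Polish uniform space, and let $0<\eps\le1$. Choose an embedding $e\colon Z\to q_0$, and let $y(z)=(1,0,e(z))\in q_0$. The map $j(z)=J_\eps(\phi(z),y(z))$ is $2\eps$-close to $\phi$.

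Let $z,z'\in Z$, where $m=m_\eps(\phi(z))\ge m_\eps(\phi(z'))$, and let $\theta=\|j(z)-j(z')\|$. By \eqref{tail}, the $m$th blocks of $j(z)$ and $j(z')$ are $\eps y(z)$ and $wy(z')$ for some $w$. Their first coordinates give $|\eps-w|\le\theta$. Hence $\eps\|e(z)-e(z')\|\le2\theta$. So $j$ is an embedding, and its image is closed since $Z$ is complete.

Put $\psi_s(x)=J_t(x,(0,1,0,0,\dots))$, where $t=s\eps/4$. We claim that $\|\psi_s(x)-j(z)\|\ge t$ for all $x$ and $z$. Suppose not. For $m=m_\eps(\phi(z))$ the $m$th block of $j(z)$ has norm $\eps$, so $\|x_m\|>\eps-3t\ge t$. Therefore $m'=m_t(x)>m$. By \eqref{tail}, the second coordinate of the $m'$th block is $t$ for $\psi_s(x)$ and $0$ for $j(z)$, a contradiction. Thus $j(Z)$ is a strong Z-set.
\end{proof}

\begin{proof}[(b)]
Approximate $\phi=(\phi_1,\phi_2,\dots)$ by $(\phi_1,\dots,\phi_n,e,0,0,\dots)$, where $e\colon Z\to q_\Gamma$ is an embedding. Let $\psi_s$ move the $(n+2)$nd coordinate linearly to the constant function $1$.
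\end{proof}

\begin{proof}[(c)]
Approximate $(\phi_1,\phi_2)$ by $(\phi_1,j)$, where $j$ is a Z-embedding close to $\phi_2$, and use $\id\x\psi_s$.
\end{proof}

\subsection{Classification and recognition}

\begin{theorem}\label{classification}
If $f\colon X\to Y$ is a uniform homotopy equivalence of admissible uniform ANRs, then $f\x\id_Q$ is uniformly homotopic to a uniform homeomorphism. Consequently, $X\x Q$ and $Y\x Q$ are uniformly homeomorphic if and only if $X$ and $Y$ are uniformly homotopy equivalent.
\end{theorem}

\begin{proof}
Both products are universal ANRs by Lemma \ref{universal}, so Theorem \ref{approximation}(b) applies. The ``only if'' assertion holds since $Q$ is contractible.
\end{proof}

\begin{theorem}\label{factor}
Let $X$ be a complete metrizable uniform space. Assume either that $X$ is separable and $Q=q_0$, or that $X$ has density at most $|\Gamma|$ and $Q$ is the countable power of $q_\Gamma$.

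(a) $X$ is a uniform AR if and only if $X\x Q$ is uniformly homeomorphic to $Q$.

(b) $X$ is a uniform ANR if and only if $CX\x Q$ is uniformly homeomorphic to $Q$, where $CX$ is the cone over $X$.
\end{theorem}

\begin{proof}[Proof. (a)]
If $X$ is an AR, apply Theorem \ref{classification} to the map of $X$ to a point. Conversely, $X$ is a retract of $X\x Q$.
\end{proof}

\begin{proof}[(b)]
The cone is complete and satisfies the same density bound. If $X$ is an ANR, then $CX$ is an AR by (F2) and (F3). The converse holds since $X$ is a neighborhood retract of $CX$. Now use (a).
\end{proof}

\begin{remark}
No other Polish uniform AR $Q'$ can replace $q_0$ in (a). Indeed, for such a $Q'$ the product $q_0\x Q'$ would be uniformly homeomorphic both to $Q'$ and to $q_0$.
\end{remark}

\begin{theorem}\label{recognition}
(a) An admissible uniform ANR $X$ is uniformly homeomorphic to $X\x Q$ if and only if it is universal.

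(b) A space is uniformly homeomorphic to $Q$ if and only if it is a universal uniform AR.
\end{theorem}

\begin{proof}
If $X$ is universal, apply Theorem \ref{approximation}(b) to the projection $X\x Q\to X$. The converse is Lemma \ref{universal}. Part (b) follows in the same way, since all ARs are homotopy equivalent.
\end{proof}

\subsection{Unit balls}

\begin{corollary}\label{balls}
Let $E$ be a separable Banach space containing an isomorphic copy of $c_0$. Its unit ball $B_E$ is uniformly homeomorphic to $q_0$ if and only if it is a uniform AR. In particular, the unit balls of $c_0$ and of all spaces $C(K)$, where $K$ is an infinite metrizable compactum, are uniformly homeomorphic.
\end{corollary}

\begin{proof}
By Sobczyk's theorem \cite{So}, a copy of $c_0$ in a separable Banach space is complemented. So there is an isomorphism $L\colon E\to F\oplus_\infty c_0$ for some $F$. The radial map $x\mapsto\|x\|Lx/\|Lx\|$ is a bi-Lipschitz homeomorphism of $B_E$ onto $B_F\x B_{c_0}$. This product is universal by Lemma \ref{universal}(a,c), so Theorem \ref{recognition}(b) applies. The last assertion follows from (F1), since each $C(K)$ in question contains $c_0$.
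\end{proof}

\section{Triangulation}\label{triangulation}

\subsection{Double mapping cylinders}
In this section we use cubohedra in a rescaled form. They are unions of cubes of a lattice of mesh $2^{-n}$ that lie in $q_{00}=q_0\cap c_{00}$. Interleaving coordinates, we see that products of cubohedra are cubohedra. Let $\PP$ be the class of spaces homotopy equivalent to cubohedra. It contains $\N$, $S^0$ and $S^1$, and it is closed under finite products.

The \emph{double mapping cylinder} of $P_0\leftarrow P\to P_1$ is obtained by attaching $P\x I$ to $P_0\sqcup P_1$ via the two maps. Its homotopy type does not change if the three spaces are replaced by homotopy equivalent ones, and the maps by maps corresponding to them up to homotopy \cite[\S4.2]{tD}. The classical proof uses only the universal property of adjunction spaces and their compatibility with products by $I$. By (F2), it therefore applies in the uniform category.

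\begin{lemma}\label{double}
If $P,P_0,P_1\in\PP$, then the double mapping cylinder of any maps $\phi_k\colon P\to P_k$, $k=0,1$, belongs to $\PP$.
\end{lemma}

\begin{proof}
We may assume that $P$, $P_0$ and $P_1$ are cubohedra. Let $R=P_0\x P_1$ have mesh $\mu$, and let $\phi=(\phi_0,\phi_1)\colon P\to R$. Consider the piecewise linear function $I\to I$ that sends the $\frac\mu4$-neighborhood of each multiple of $\mu$ to that multiple, and is linear in between. Applied to every coordinate, it gives a map $G\colon R\to R$ that preserves each cube. So $\psi=G\phi$ is linearly homotopic to $\phi$.

Subdivide $P$ so that the $\phi$-image of every cube $\sigma$ has diameter at most $\mu/4$. Pick a point $x\in\sigma$, and let $v(\sigma)$ be the smallest cube of $R$ containing $\phi(x)$. Then $\psi(\sigma)\subset v(\sigma)$. Hence the cubohedron
\[K=\bigcup_\sigma\,\sigma\x v(\sigma)\subset P\x P_0\x P_1\]
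deformation retracts onto the graph of $\psi$ along straight lines. So the projection $K\to P$ is a homotopy equivalence, and under it the projections $K\to P_k$ correspond to the $\phi_k$ up to homotopy.

Now $K$ is a closed subspace of the cubohedra $R_0=q_{00}\x P_0\x q_{00}$ and $R_1=q_{00}\x q_{00}\x P_1$, which project onto $P_0$ and $P_1$ by homotopy equivalences. So the given double mapping cylinder is homotopy equivalent to that of the inclusions $R_0\supset K\subset R_1$. By (F2), the latter is the cubohedron $R_0\x\{0\}\cup K\x I\cup R_1\x\{1\}$.
\end{proof}

\begin{corollary}\label{cells}
Let $F,W\in\PP$, and let $D^k$ be a disk of dimension $k=1$ or $2$. Then every space obtained by attaching $F\x D^k$ to $W$ along $F\x\partial D^k$ belongs to $\PP$.
\end{corollary}

\begin{proof}
It is the double mapping cylinder of $F\leftarrow F\x\partial D^k\to W$.
\end{proof}

\subsection{Homotopy type}

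\begin{theorem}\label{type}
Every separable uniform ANR is uniformly homotopy equivalent to a cubohedron.
\end{theorem}

The first step of the proof is Mather's trick, which is also used in \cite{M2}. The rest is a second swindle, which removes the circle that this trick introduces.

\begin{proof}
By (F4) and (F1), we may assume that the given ANR $X$ is a closed subset of $q_0$. Let $P$ be the union of all cubes of mesh $\mu$ in $q_{00}$ that meet the $\mu$-neighborhood of $X$. Its closure $\bar P$ in $q_0$ contains $X$ and lies within $2\mu$ of $X$. So for small $\mu$ there is a retraction $r\colon\bar P\to X$. By (F4), $\bar P\in\PP$.

Attach $\bar P\x I$ to $\bar P$ via $(p,0)\mapsto p$ and $(p,1)\mapsto r(p)$. The resulting mapping torus $T$ is in $\PP$ by Corollary \ref{cells}. The formula $[p,t]\mapsto[r(p),t]$ defines a retraction of $T$ onto $X\x S^1$. It is joined to $\id_T$ by flowing once around the torus. Hence $X\x S^1\in\PP$, and so $F=\N\x X\x S^1\in\PP$.

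For a pointed compact polyhedron $(L,*)$, let $L_\infty=(\N\x L)/(\N\x\{*\})$ be the wedge of countably many copies of $L$. Pointed homotopy equivalences of such polyhedra induce uniform pointed homotopy equivalences of the wedges. With $*\in\partial D^2$, put
\[V=\frac{S^1\x D^1}{S^1\x\partial D^1}=\frac{S^1\x\partial D^2}{S^1\x\{*\}},\qquad
E=\frac{S^1\x D^2}{S^1\x\{*\}}.\]
Then $V$ is a $2$-sphere with two points identified, so it is pointed homotopy equivalent to $S^1\vee S^2$. The space $E$ is contractible keeping its base point fixed.

Attach $F\x D^1$ to $X\x S^1$ via the projection $F\x\partial D^1\to X=X\x\{*\}$. The result is $X\x(S^1\vee V_\infty)$, so this space is in $\PP$. Renumbering the circles identifies $S^1\vee(S^1\vee S^2)_\infty$ with $(S^1\vee S^2)_\infty$. Therefore $X\x V_\infty\in\PP$.

Finally, attach $F\x D^2$ to $X\x V_\infty$ via the product of $\id_X$ and the quotient map $\N\x S^1\x\partial D^2\to V_\infty$. The result is $X\x E_\infty$, so this space is in $\PP$. Since $E_\infty$ is contractible, $X\in\PP$.
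\end{proof}

\subsection{Characterization of uniform ANRs}

\begin{theorem}\label{main}
A nonempty Polish uniform space $X$ is a uniform ANR if and only if $X\x q_0$ is uniformly homeomorphic to the completion of a cubohedron.
\end{theorem}

\begin{proof}
If $X$ is an ANR, then by Theorem \ref{type} and (F4) it is homotopy equivalent to the completion $\bar P$ of a cubohedron $P$. By Theorem \ref{classification}, $X\x q_0$ is homeomorphic to $\bar P\x q_0$, which is the completion of the cubohedron $P\x q_{00}$. Conversely, completed cubohedra are ANRs by (F4), and $X$ is a retract of $X\x q_0$.
\end{proof}

\begin{remark}
A factor of a complete space is complete, so completeness cannot be omitted. The incomplete case reduces to the complete one by a theorem of \cite{M1}: a space $X$ is a uniform ANR if and only if $\bar X$ is one, and there is a uniform homotopy $h_t$ of $\bar X$ with $h_0=\id$ and $h_t(\bar X)\subset X$ for $t>0$.
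\end{remark}

\end{document}
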